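\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\gH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Cp}{cap}
\DeclareMathOperator{\Es}{Es}
\DeclareMathOperator{\dist}{dist}
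\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Source localisation on every transient vertex-transitive graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simple random walk runs on an infinite vertex-transitive graph, and an observer who sees only its trace tries to name the starting vertex. We prove that this can be done with probability bounded away from $0$ if and only if the graph is transient. This answers two questions of Goenka, Keevash and Przyby\l owski, who settled the recurrent and the strongly transient cases. The new cases include $\ZZ^3$, $\ZZ^4$ and the Heisenberg group. A single estimator, which counts the bridges of the trace, works on all transient graphs. We also show that polynomially many guesses in $1/\eps$ achieve error probability $\eps$, and that logarithmically many suffice on nonamenable graphs but on no lattice $\ZZ^d$.
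\end{abstract}

\subjclass[2020]{Primary: 60G50; Secondary: 60C05, 05C81}
\keywords{Random walk, source detection, trace, cut times, capacity.}

\maketitle

\section{Introduction}
\label{sec:intro}

A random growth process leaves a cluster behind, and one may ask how much this cluster reveals about where the growth began. The question has been studied for rumours spreading in a network \cite{SZ} and for randomly growing trees \cite{BDL}. Goenka, Keevash and Przyby\l owski \cite{GKP} posed it for the simple random walk (SRW). On $\ZZ^d$ they found that the starting vertex can be recovered with positive probability when $d\ge5$, and cannot when $d\le 2$. Here we decide the two remaining dimensions, and with them all vertex-transitive graphs.

\subsection{Localisation for the SRW}

Let $\gH$ be an infinite, connected, vertex-transitive simple graph of finite degree. Let $(X_n)_{n\ge0}$ be the SRW on $\gH$, with law $\PP_v$ when its \emph{source} $X_0$ is $v$. The \emph{trace} $G_n$ is the subgraph of $\gH$ formed by the first $n$ steps. An \emph{estimator} is a possibly randomised rule $\Phi$ that assigns a vertex to a subgraph of $\gH$. Following \cite{GKP}, we call the walk \emph{amnesiac} if $\inf_v\PP_v(\Phi(G_n)=v)\to0$ as $n\to\infty$ for every $\Phi$.

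Recurrent walks are amnesiac \cite[Theorem~1.3]{GKP}. The main theorem of that paper \cite[Theorem~1.1]{GKP} says that \emph{strongly transient} walks, meaning those with $\sum_n n\,\PP_v(X_n=v)<\infty$, are not. Its estimator $\Psi$ outputs an endpoint of a diametrical path of $G_n$. The authors ask what happens on $\ZZ^3$ and $\ZZ^4$, and whether amnesia is equivalent to recurrence in general \cite[Questions~4.1 and~4.2]{GKP}.

We keep the shape of $\Psi$ and change the metric. A \emph{bridge} of a connected graph $G$ is an edge whose deletion disconnects $G$. Let $\beta_G(u,v)$ be the number of bridges that separate $u$ from $v$. For finite $G$, a pair of vertices is \emph{extremal} if it maximises $\beta_G$. The estimator $\Psi^*$ picks an extremal pair uniformly at random and tosses a fair coin to choose between its members. It needs no knowledge of $n$, of $\gH$, or of the embedding of $G$ in $\gH$.

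We also allow for an observer who cannot tell which edges were used. Let $\widetilde G_n$ be the subgraph of $\gH$ induced by the vertices of $G_n$. A \emph{snapshot at time $n$} is any graph $G$ with $G_n\subseteq G\subseteq\widetilde G_n$.

\begin{theorem}
\label{thm:main}
Suppose that $\gH$ is transient. There is $c_*=c_*(\gH)>0$ such that, with probability at least $c_*$, the source belongs to every extremal pair of every snapshot at every finite time. In particular, for all $n$ and $v$,
\[
\PP_v\big(\Psi^*(G_n)=v\big)\ge c_*/2\qquad\text{and}\qquad \PP_v\big(\Psi^*(\widetilde G_n)=v\big)\ge c_*/2 .
\]
\end{theorem}

Together with \cite[Theorem~1.3]{GKP}, this answers both questions.

\begin{corollary}
\label{cor:dichotomy}
The SRW on $\gH$ is amnesiac if and only if it is recurrent. In particular, source localisation on $\ZZ^d$ is possible exactly when $d\ge3$.
\end{corollary}

\subsection{Overview of ideas and methods}

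The analysis of $\Psi$ in \cite{GKP} rests on a positive density of cut times, which is unavailable on $\ZZ^3$ and $\ZZ^4$. We compare two quantities that may both be sublinear. The first is the number $M(t)$ of (strong) cut times before time $t$. The second is the largest number $D(t)$ of bridges that ever separate $X_t$ from both the source and the current position of the walk. If $M(t)>D(t)$, then $X_0$ is further than $X_t$, in the metric $\beta$, from every later vertex. We show that almost surely
\[
M(t)\ge t^{1/13}\ \text{ for all large $t$},\qquad\text{whereas}\qquad D(t)\le t^{o(1)}.
\]
Thus one member of each extremal pair stays near the source, and a surgery on the beginning of the walk gives Theorem~\ref{thm:main}.

The study of cut times goes back to Erd\H{o}s and Taylor \cite{ET}, and much more precise information is available on lattices through the work of Lawler \cite{Law1,Law2}. The existence of infinitely many cut times was proved for transient Cayley graphs by James and Peres \cite{JP} and Blach\`ere \cite{Bla}. Halberstam and Hutchcroft \cite{HH} proved it for a large class of Markov chains, which includes the SRW on every transient $\gH$. We need a growth rate, and we know of no earlier polynomial bound that covers all these graphs. The expectation of $M(t)$ is bounded below by the capacity of the range, a connection familiar from \cite{Law1}. The difficulty is to pass from the expectation to an almost sure statement. For this we use the subadditivity of the number of cut times, which yields a second moment bound along a set of dyadic scales of positive density.

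A bridge counted by $D(t)$ was crossed before time $t$, and must be crossed again without ever being bypassed. We condition on the first $t$ steps and prove a potential-theoretic inequality, valid for any ordered set of vertices, which bounds the expected number of such bridges by a power of a logarithm. Subadditivity then controls the tail.

\subsection{Further results}

The event in Theorem~\ref{thm:main} concerns all times at once, so the time of observation may be random. For example, it may be the first time at which the range has $n$ vertices. Hence Theorem~\ref{thm:main} also extends \cite[Theorems~1.6 and~1.7]{GKP} to all transient $\gH$. The next two results do the same for the high accuracy problem and for the infinite trace, which are treated in the strongly transient case in \cite[Theorems~1.4 and~1.5]{GKP}.

Let $\Lambda^*_K(G)$ be obtained by choosing an extremal pair of $G$ and taking, for each of its members, the $\lfloor K/2\rfloor$ nearest vertices in the graph metric of $G$. Ties are broken arbitrarily.

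\begin{theorem}
\label{thm:accuracy}
Suppose that $\gH$ is transient. There is $C=C(\gH)$ such that for $\eps\in(0,1)$ and $K\ge C\eps^{-C}$, with probability at least $1-\eps$ the source lies in $\Lambda_K^*(G)$ for every snapshot $G$ at every finite time.
\end{theorem}

\begin{theorem}
\label{thm:infinite}
Suppose that $\gH$ is transient. There is an estimator $\Gamma^*$ with $\PP_v(\Gamma^*(G_\infty)=v)\ge c_*$ and $\PP_v(\Gamma^*(\widetilde G_\infty)=v)\ge c_*$ for all $v$.
\end{theorem}

It is observed in \cite[Section~4]{GKP} that on $\ZZ^d$ a polynomial dependence on $1/\eps$ is unavoidable for some $n=n(\eps)$. The authors suggest that a logarithmic dependence might be enough for very large $n$. To examine this, let $K_\gH(\eps)$ be the least $K$ for which some estimator $\Phi$ that outputs at most $K$ vertices has $\limsup_n\sup_v\PP_v(v\notin\Phi(G_n))\le\eps$.

\begin{theorem}
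\label{thm:guesses}
Suppose that $\gH$ is transient, and let $\eps\to0$.
\begin{enumerate}
\item If $\gH$ is nonamenable, then $K_\gH(\eps)=\Theta(\log(1/\eps))$.
\item If $\gH$ has subexponential volume growth, then $K_\gH(\eps)/\log(1/\eps)\to\infty$. Moreover,
\[
K_{\ZZ^3}(\eps)=\Omega\big(\log^{3/2}(1/\eps)\big),\qquad K_{\ZZ^d}(\eps)=\Omega\Big(\frac{\log^2(1/\eps)}{\log\log(1/\eps)}\Big)\quad\text{for }d\ge4 .
\]
\end{enumerate}
\end{theorem}

\subsection{Organisation}

Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:variants} proves the other three theorems. Section~\ref{sec:conclude} describes what remains open. Two auxiliary estimates of a standard kind are proved in Appendices~\ref{app:late} and~\ref{app:moments}.

\section{Proof of the main result}
\label{sec:main}

\subsection{Notation}

From now on $\gH$ is transient and has degree $\Delta$. The walk starts at a fixed vertex $o$ unless a subscript says otherwise, and $(\cF_n)$ is its filtration. Positive constants $c,C$ may change from line to line. They depend only on $\gH$ and on any exponents fixed in the statement being proved. We write $X[a,b]=\{X_s:a\le s\le b\}$, and $A^+$ for the set of vertices within distance $1$ of $A$.

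Let $p_k(x,y)$ be the transition probabilities and let $g=\sum_{k\ge0}p_k$. These kernels are symmetric, and $g(x,y)\le g_0:=g(o,o)$. As recalled in Appendix~\ref{app:late},
\begin{equation}
\label{eq:heat}
p_k(x,y)\le Ck^{-3/2}\qquad(k\ge1).
\end{equation}
For a finite set $A$, put $\Es_A(y)=\PP_y(X[1,\infty)\cap A=\varnothing)$ and $\Cp(A)=\sum_{y\in A}\Es_A(y)$. The following lemma, proved in Appendix~\ref{app:late}, says that the walk is unlikely to come near its first $n$ steps at times much larger than $n$.

\begin{lemma}
\label{lem:late}
There is an increasing function $w\ge0$ on finite sets of vertices, invariant under automorphisms of $\gH$, such that for all $A,B,x$ and all $m,n\ge1$:
\begin{enumerate}
\item $w(A\cup B)\le2w(A)+2w(B)$;
\item $\PP_x\big(X[m,\infty)\cap A^+\ne\varnothing\big)\le C\,(w(A)/m)^{1/2}$;
\item $\EE\big[w(X[0,n])^4\big]\le Cn^4$.
\end{enumerate}
\end{lemma}

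Paths may repeat vertices, and $|\omega|$ is the number of steps of a path $\omega$. A function $Z$ on finite paths is \emph{subadditive} if $0\le Z(\omega)\le|\omega|$ and $Z(\omega\omega')\le Z(\omega)+Z(\omega')$ for every concatenation $\omega\omega'$. We write $Z(a,b)=Z(X_a,\dots,X_b)$. The next lemma is proved in Appendix~\ref{app:moments} by iterating Rosenthal's inequality \cite{Ros}.

\begin{lemma}
\label{lem:moments}
Let $\theta>0$ and let $p>\max(1,1/\theta)$ be an integer. Suppose that $Z$ is subadditive, that $a\ge1$, and that $\sup_x\EE_xZ(0,m)\le am^\theta$ for all $m\le n$. Then
\[
\sup_x\big(\EE_xZ(0,m)^p\big)^{1/p}\le C(p,\theta)\,am^\theta\qquad\text{for all }m\le n.
\]
\end{lemma}

A time $t\in[a,b)$ is a \emph{strong cut time of $[a,b]$} if the sets $X[a,t]$ and $X[t+1,b]$ are disjoint and $X_tX_{t+1}$ is the only edge of $\gH$ between them. We allow $b=\infty$. (For the two-sided walk, these times give the induced cut-edges of \cite{GKP}.) The property passes to every subinterval containing $t$ and $t+1$. Hence the number $N(a,b)$ of strong cut times of $[a,b]$ is subadditive. Define
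\begin{align*}
\mu(n)&=\EE N(0,n),\\
M(t)&=\#\{s<t: s\text{ is a strong cut time of }[0,\infty)\},\\
D_n(t)&=\#\{\text{bridges of $G_n$ that separate $X_t$ from both $X_0$ and $X_n$}\}\qquad(n\ge t),
\end{align*}
and $D(t)=\max_{n\ge t}D_n(t)$. Note that $M(n)\le N(0,n)$ and that $M(0)=D(0)=0$.

\subsection{There are many cut times}

This subsection proves the following bound.

\begin{proposition}
\label{prop:many}
For $t\ge1$ we have $\PP\big(M(s)<s^{1/13}\text{ for some }s\ge t\big)\le Ct^{-c}$.
\end{proposition}

We bound the mean in Lemma~\ref{lem:first}, obtain many cut times with positive probability at suitable scales in Lemma~\ref{lem:onescale}, and then make repeated attempts at increasing scales. The lower bound on the capacity of the range in the next proof is a standard one; compare \cite{ASS}.

\begin{lemma}
\label{lem:first}
For $n\ge1$ we have
\[
\mu(n)\ge\EE M(n)\ge \frac{n^2}{\Delta\sum_{0\le s,t<n}\sum_{k\ge|t-s|}p_k(o,o)}\ge c\sqrt n .
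\]
\end{lemma}

\begin{proof}
Let $B=X[0,n-1]^+$. If $y\in B$ has $\Es_B(y)>0$, then $y\notin X[0,n-1]$. Let $t<n$ be the first time at which $X_t$ is adjacent to $y$, so that $X_t$ is the only neighbour of $y$ in $X[0,t]$. If $X_{t+1}=y$ and $X[t+2,\infty)$ avoids $X[0,t]^+$, then $t$ is a strong cut time of $[0,\infty)$. Given $\cF_t$, this event has probability $\Delta^{-1}\Es_{X[0,t]^+}(y)\ge\Delta^{-1}\Es_B(y)$. Summing over $y$ gives
\[
\Cp(B)\le\Delta\sum_{t<n}\PP\big(t\text{ is a strong cut time of }[0,\infty)\mid\cF_t\big),
\]
so $\EE\Cp(B)\le\Delta\,\EE M(n)$.

Let $e=\ind_B\Es_B$ and $\nu=\sum_{s<n}\ind_{\{X_s\}}$. By the last exit decomposition, $ge=1$ on $B$. The kernel $g$ is positive semidefinite, so
\[
n^2=\langle\nu,ge\rangle^2\le\langle\nu,g\nu\rangle\langle e,ge\rangle=\Cp(B)\sum_{s,t<n}g(X_s,X_t).
\]
Since $\EE g(X_s,X_t)=\sum_{k\ge|t-s|}p_k(o,o)$, Jensen's inequality gives the middle bound. The last bound follows from \eqref{eq:heat}.
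\end{proof}

Call a power of two $n$ a \emph{record} if $\mu(m)\le(m/n)^{1/4}\mu(n)$ for every power of two $m\le n$.

\begin{lemma}
\label{lem:onescale}
There are $\delta>0$ and a power of two $L\ge2$ such that every record $n\ge L$ satisfies
\[
\PP\big(M(n)-M(n/L)\ge\delta\sqrt n\big)\ge\delta .
\]
\end{lemma}

\begin{proof}
Let $n$ be a record and put $a=\mu(n)n^{-1/4}$, so that $a\ge\mu(1)=1$. Writing $m$ in binary and using subadditivity, we get $\mu(m)\le7am^{1/4}$ for all $m\le n$. Lemma~\ref{lem:moments} with $p=5$ therefore gives
\begin{equation}
\label{eq:L2}
\EE N(0,m)^2\le C\mu(n)^2\qquad(m\le n).
\end{equation}
It remains to show that a fixed proportion of the expected number of cut times survives forever.

\begin{claim}
\label{cla:survive}
There is $c_1>0$ such that $\EE M(n)\ge c_1\mu(n)$ for every sufficiently large record $n$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cla:survive}]
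Let $J\ge1$ be an integer to be fixed below, and let $m=n/2^{J+1}$, which we may assume is at least $1$. The constants in this proof do not depend on $J$. For $m\le l\le\infty$, let $Y_l$ be the number of strong cut times of $[0,l]$ that are less than $m$, and let $f(l)=\EE Y_l$. Then $Y_l$ is non-increasing in $l$, with $Y_m=N(0,m)$ and $Y_\infty=M(m)$.

First we bound $f(n/2)$ from below. Divide $[0,n/2)$ into $2^J$ blocks $[jm,(j+1)m)$. A strong cut time of $[0,n]$ in such a block is also one of $[jm,jm+n/2]$. A strong cut time of $[0,n]$ in $[n/2,n)$ is also one of $[n/2,n]$. Hence $\mu(n)\le2^Jf(n/2)+\mu(n/2)$. Since $\mu(n/2)\le2^{-1/4}\mu(n)$, we obtain
\begin{equation}
\label{eq:flower}
f(2^Jm)=f(n/2)\ge 2^{-J}\mu(n)/7 .
\end{equation}

Next let $E_l$ be the event that $X[2l,\infty)$ meets $X[0,m]^+$. Then $Y_{2l}\le Y_\infty+Y_l\ind_{E_l}$. Put $W=w(X[0,m])/m$. By Lemma~\ref{lem:late}(ii) and the Markov property,
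\[
\PP(E_l\mid\cF_l)\le C(Wm/l)^{1/2}\le\tfrac18+C'(Wm/l)^2,
\]
where we used that $Cx^{1/2}\le\frac18+C'x^2$ for all $x\ge0$ if $C'$ is large enough. The Cauchy--Schwarz inequality, \eqref{eq:L2} and Lemma~\ref{lem:late}(iii) give $\EE[Y_lW^2]\le C\mu(n)$. So for some $C_1\ge1$,
\[
f(2l)\le f(\infty)+\tfrac18f(l)+C_1(m/l)^2\mu(n).
\]
As $f(m)=\mu(m)\le\mu(n)$, induction on $i$ yields $f(2^im)\le2f(\infty)+8C_14^{-i}\mu(n)$ for all $i\ge0$. Taking $i=J$ and comparing with \eqref{eq:flower}, we find
\[
2\,\EE M(n)\ge2f(\infty)\ge\big(2^{-J}/7-8C_14^{-J}\big)\mu(n).
\]
The bracket is positive once $J$ is a large enough constant.
\end{proof}

Take a power of two $L$ so large that $L^{-1/4}\le c_1/2$ and the claim applies to all records $n\ge L$. Then $\EE M(n/L)\le\mu(n/L)\le c_1\mu(n)/2$. Thus $M(n)-M(n/L)$ has mean at least $c_1\mu(n)/2$, and by \eqref{eq:L2} its second moment is at most $C\mu(n)^2$. The Paley--Zygmund inequality and Lemma~\ref{lem:first} complete the proof.
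\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:many}]
We first check that records are frequent. Let $a_k=\max_{j\le k}2^{-j/4}\mu(2^j)$. Then $a_0=1$, and $a_k\ge c2^{k/4}$ by Lemma~\ref{lem:first}. Subadditivity gives $a_k\le2^{3/4}a_{k-1}$, and $a_k=a_{k-1}$ unless $2^k$ is a record. So there are at least $k/3-C$ records up to $2^k$. Listing the records that are at least $L$ as $n_1<n_2<\cdots$, we have
\begin{equation}
\label{eq:records}
2^i\le n_i\le C8^i\qquad\text{and}\qquad n_{i+j}\ge2^jn_i .
\end{equation}

Let $\eta\in(0,1)$ be a small constant. Given a stopping time $\sigma$ and an $\cF_\sigma$-measurable index $i$, call $(\sigma,i)$ \emph{ready} if $\sigma+w(X[0,\sigma])\le\eta n_i$. For a ready pair we make the following \emph{attempt}, writing $n=n_i$. Let $\sigma'$ be the first time $l\ge\sigma+n$ at which fewer than $\delta\sqrt n$ of the times in $[\sigma+n/L,\sigma+n)$ are strong cut times of $[0,l]$. This is a stopping time. The attempt \emph{succeeds} if $\sigma'=\infty$, and in that case $M(2n)\ge\delta\sqrt n$. Otherwise, let $i'$ be the least index greater than $i$ for which $(\sigma',i')$ is ready, and make the next attempt from $(\sigma',i')$.

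The attempt succeeds if the walk after time $\sigma$ satisfies the event in Lemma~\ref{lem:onescale} and $X[\sigma+n/L,\infty)$ avoids $X[0,\sigma]^+$. By Lemma~\ref{lem:late}(ii), we may fix $\eta$ so that
\begin{equation}
\label{eq:success}
\PP(\sigma'=\infty\mid\cF_\sigma)\ge\delta-C(\eta L)^{1/2}\ge\delta/2 .
\end{equation}

We next show that a failed attempt wastes few scales:
\begin{equation}
\label{eq:waste}
\PP(\sigma'<\infty,\ i'>i+j\mid\cF_\sigma)\le C2^{-j/4}\qquad(j\ge1).
\end{equation}
Let $m=\lceil2^{j/2}\rceil n$ and $u=\sigma+n+m$. By readiness and Lemma~\ref{lem:late}(i) and (iii), we have $\EE[w(X[0,\sigma+k])\mid\cF_\sigma]\le Ck$ for all $k\ge n$. If $u<\sigma'<\infty$, then the vertex $X_{\sigma'}$ destroys a strong cut time less than $\sigma+n$, so it lies in $X[0,\sigma+n]^+$. By Lemma~\ref{lem:late}(ii), applied at time $\sigma+n$, this has conditional probability at most $C(n/m)^{1/2}\le C2^{-j/4}$. If instead $\sigma'\le u$ and $i'>i+j$, then $u+w(X[0,u])>\eta n_{i+j}\ge\eta2^jn$. By Markov's inequality this has conditional probability at most $Cm/(2^jn)\le C2^{-j/2}$. This proves \eqref{eq:waste}.

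By \eqref{eq:success} and \eqref{eq:waste}, there is a constant $\lambda>1$ with
\[
\EE\big[\lambda^{i'-i}\ind_{\{\sigma'<\infty\}}\mid\cF_\sigma\big]\le1-\delta/4 .
\]
Now start from $(0,i)$, which is ready for all large $i$. Almost surely some attempt succeeds, and its index $I$ satisfies $\EE\lambda^{I-i}\le\sum_{k\ge0}(1-\delta/4)^k=4/\delta$. So $\PP(I>2i)\le C\lambda^{-i}$. If $I\le2i$, then \eqref{eq:records} gives $M(C_264^i)\ge\delta2^{i/2}$ for a constant integer $C_2$. For large $i$ this implies $M(s)\ge s^{1/13}$ for all $s\in[C_264^i,C_264^{i+1}]$. A union bound over $i$ finishes the proof.
\end{proof}

\subsection{Few bridges are retraced}

We now bound $D(t)$.

\begin{proposition}
\label{prop:few}
For every $\alpha>0$ and $t\ge1$ we have $\PP(D(t)\ge t^\alpha)\le C(\alpha)\,t^{-2}$.
\end{proposition}

The key step is the next inequality. Its proof uses a version of the decomposition of capacity along an ordering of a set, for which see \cite{HS}, together with a companion decomposition of the Green function.

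\begin{lemma}
\label{lem:ordered}
Let $q\in(0,1)$, and let $\tau$ be independent of the walk, with $\PP(\tau=k)=q(1-q)^k$ for $k\ge0$. For a vertex $x$ and distinct vertices $y_1,\dots,y_r$, put
\begin{align*}
a_j&=\PP_x\big(\text{the walk visits $\{y_j,\dots,y_r\}$ by time $\tau$, and first does so at $y_j$}\big),\\
b_j&=\PP_{y_j}\big(X[1,\tau]\cap\{y_1,\dots,y_j\}=\varnothing\big).
\end{align*}
Then $\sum_ja_jb_j\le C\log(r+1)$, where $C$ depends only on $g_0$.
\end{lemma}

\begin{proof}
Give a path $\omega$ the weight $\wt(\omega)=((1-q)/\Delta)^{|\omega|}$. This is multiplicative under concatenation, and is unchanged when $\omega$ is replaced by its reversal $\bar\omega$. Let $g_q(y,z)\le g_0$ be the total weight of the paths from $y$ to $z$. Then $g_q$ is symmetric and $\sum_zg_q(y,z)=1/q$. Let $\mathcal A_j$ be the set of paths from $x$ to $y_j$ that meet $\{y_j,\dots,y_r\}$ only at their last time. Let $\mathcal B_j$ be the set of paths from $y_j$ that meet $\{y_1,\dots,y_j\}$ only at time $0$. Then $a_j=\wt(\mathcal A_j)$ and $b_j=q\wt(\mathcal B_j)$.

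Fix $\gamma>0$, and let $S=\{j:\gamma/2<g_q(x,y_j)\le\gamma\}$ and $Y=\{y_j:j\in S\}$.

For $j\in S$ and $\omega,\omega'\in\mathcal A_j$, the path $\omega\bar\omega'$ goes from $x$ to $x$, visits $y_j$ exactly once, and visits no $y_i$ with $i>j$. It therefore determines the triple $(j,\omega,\omega')$. So $\sum_{j\in S}a_j^2$ is at most the weight of the paths from $x$ to $x$ that meet $Y$. Splitting these at their first visit to $Y$ gives
\[
\sum_{j\in S}a_j^2\le\max_{y\in Y}g_q(y,x)\le\gamma .
\]

Similarly, for $j\in S$ and $\omega,\omega'\in\mathcal B_j$, the path $\bar\omega\omega'$ visits $y_j$ exactly once and visits no $y_i$ with $i<j$, so it determines $(j,\omega,\omega')$. So $\sum_{j\in S}b_j^2$ is at most $q^2$ times the weight of all paths that meet $Y$. Write $e(y)=\PP_y(X[1,\tau]\cap Y=\varnothing)$. Splitting paths at their last visit to $Y$ gives
\[
\sum_{j\in S}b_j^2\le q^2\sum_{y\in Y}\sum_zg_q(z,y)\frac{e(y)}q=\sum_{y\in Y}e(y)\le\frac2\gamma\sum_{y\in Y}g_q(x,y)e(y)\le\frac2\gamma,
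\]
because the last sum is the probability that the walk from $x$ visits $Y$ by time $\tau$.

By the Cauchy--Schwarz inequality, $\sum_{j\in S}a_jb_j\le\sqrt2$. The indices with $g_q(x,y_j)>1/r$ are covered by $\lceil\log_2(g_0r)\rceil$ sets of the form $S$. Every other index has $a_jb_j\le g_q(x,y_j)\le1/r$, so these contribute at most $1$ in total.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:few}]
Condition on $\cF_t$ and write $F=G_t$. The bridges of $F$ that separate $X_t$ from $X_0$ all lie on any self-avoiding path in $F$ from $X_t$ to $X_0$. List them in order along such a path as $e_j=x_jy_j$ for $1\le j\le r$, with $x_j$ preceding $y_j$. Then $r\le t$ and the $y_j$ are distinct. The edge $e_j$ separates $\{y_1,\dots,y_{j-1},x_j\}$ from $\{y_j,\dots,y_r\}$ in $F$.

Say that a path $\omega$ in $\gH$ \emph{threads} $e_j$ if the vertices of the graph $F\cup\omega$ can be split into two parts such that
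\begin{itemize}
\item $e_j$ is the only edge of $F\cup\omega$ between the parts, and
\item $\omega$ starts in the part containing $x_j$ and ends in the part containing $y_j$.
\end{itemize}
Let $Z(\omega)$ be the number of $j$ for which $\omega$ threads $e_j$. A path traverses every edge that it threads, so $Z(\omega)\le|\omega|$. If $\omega\omega'$ threads $e_j$, then so does $\omega$ or $\omega'$, according to which part contains their common endpoint. So $Z$ is subadditive. Any bridge counted by $D_n(t)$ is one of the $e_j$, and the two sides of this bridge show that $(X_t,\dots,X_n)$ threads it. Hence
\begin{equation}
\label{eq:DZ}
D_n(t)\le Z(t,n).
\end{equation}

\begin{claim}
\label{cla:mean}
With $F$ held fixed, $\sup_x\EE_xZ(0,m)\le C\log(t+1)\log(m+1)$ for all $m\ge1$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cla:mean}]
Suppose that $\omega$ threads $e_j$. It can enter the part containing $y_j$ only through $e_j$, so its first visit to $\{y_j,\dots,y_r\}$ is at $y_j$. After its last visit to $y_j$ it stays in that part, so it avoids $\{y_1,\dots,y_j\}$. We split $\omega$ at its first and last visits to $y_j$. In the notation of Lemma~\ref{lem:ordered}, this shows that $(X_0,\dots,X_\tau)$ threads $e_j$ with $\PP_x$-probability at most $a_jg_0b_j$. Hence $\EE_xZ(0,\tau)\le C\log(t+1)$ for all $x$ and $q$.

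Let $z(m)=\max_{k\le m}\sup_x\EE_xZ(0,k)$, so that $z(1)\le1$. For $2\le k\le m$, take $q=1/k$. Then $\PP(k/2\le\tau\le k)\ge1/8$. Averaging the inequality $Z(0,k)\le Z(0,\tau)+Z(\tau,k)$ over this event gives
\[
\EE_xZ(0,k)\le8\,\EE_xZ(0,\tau)+z(\lfloor k/2\rfloor).
\]
So $z(m)\le C\log(t+1)+z(\lfloor m/2\rfloor)$, and the claim follows by iteration.
\end{proof}

Apply Lemma~\ref{lem:moments} with $\theta=\alpha/12$, with $a=C\log(t+1)$, and with an integer $p>\max(1,16/\alpha)$. For each $m\le t^6$, Markov's inequality gives
\[
\PP\big(Z(t,t+m)\ge t^\alpha\mid\cF_t\big)\le C\big(t^{-\alpha/2}\log(t+1)\big)^p\le Ct^{-8}.
\]
By \eqref{eq:heat}, the conditional probability that $X[t+t^6,\infty)$ meets $X[0,t]$ is at most $C(t+1)t^{-3}\le Ct^{-2}$. If it does not, then $Z(t+t^6,n)=0$, and so $Z(t,n)\le Z(t,t+t^6)$, for all $n\ge t+t^6$. The proposition follows from \eqref{eq:DZ} and a union bound over $m\le t^6$.
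\end{proof}

\subsection{Localisation for transient walks}

Define
\[
T=\sup\{t\ge0:M(t)\le D(t)\}.
\]
Propositions~\ref{prop:many} and~\ref{prop:few} give
\begin{equation}
\label{eq:Ttail}
\PP(T\ge t)\le Ct^{-c}\qquad(t\ge1).
\end{equation}
The relevance of $T$ is explained by a deterministic lemma.

\begin{lemma}
\label{lem:extremal}
If $G$ is a snapshot at a finite time $n$, then every extremal pair of $G$ has a member in $X[0,T]$.
\end{lemma}

\begin{proof}
Write the pair as $X_t,X_{t'}$ with $t\le t'\le n$. Let $A$ be the number of bridges of $G$ that separate $X_0$ from both $X_t$ and $X_{t'}$. Let $B$ be the number that separate $X_t$ from both $X_0$ and $X_{t'}$. By extremality,
\[
0\ge\beta_G(X_0,X_{t'})-\beta_G(X_t,X_{t'})=A-B .
\]
Since $G\subseteq\widetilde G_n$, each strong cut time $s<t$ of $[0,\infty)$ gives a different bridge $X_sX_{s+1}$ counted by $A$. So $A\ge M(t)$. Since $G_{t'}$ is a connected subgraph of $G$ containing $X_0$, $X_t$ and $X_{t'}$, each bridge counted by $B$ is also counted by $D_{t'}(t)$. So $B\le D(t)$. Hence $M(t)\le D(t)$, and therefore $t\le T$.
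\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:extremal}, it suffices to show that $c_*:=\PP(T=0)$ is positive. By transitivity, this number does not depend on the source.

Almost surely $T$ is finite and $[0,\infty)$ has infinitely many strong cut times. We can therefore fix an integer $k\ge1$ and a path $\omega$ of length $k$ such that the event
\[
E=\{(X_0,\dots,X_k)=\omega,\ \ k-1\text{ is a strong cut time of }[0,\infty),\ \ T<k\}
\]
has positive probability. Let $\omega'$ be a shortest path joining the endpoints of $\omega$ in the subgraph of $\gH$ induced by the vertices of $\omega$, and let $\ell=|\omega'|$. On $E$, let $X'$ be the walk obtained from $X$ by replacing $\omega$ with $\omega'$, and define $M'$, $D'$ and $T'$ from $X'$.

The path $\omega'$ is induced, and it uses the edge $X_sX_{s+1}$ for every strong cut time $s<k$. So $\ell\ge M(k)$, and the last edge of $\omega'$ is $X_{k-1}X_k$. As $k-1$ is a strong cut time for $X$, all of $0,\dots,\ell-1$ are strong cut times for $X'$. Hence $M'(t)=t>0=D'(t)$ for $1\le t\le\ell$.

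Now let $j\ge1$. Each strong cut time $s\ge k$ for $X$ gives the strong cut time $s-k+\ell$ for $X'$, so $M'(\ell+j)\ge M(k+j)$. For $n\ge k+j$, both $D_n(k+j)$ and $D'_{n-k+\ell}(\ell+j)$ count the bridges of the trace of $(X_k,\dots,X_n)$ that separate $X_{k+j}$ from both $X_k$ and $X_n$. Since $T<k$, we conclude that
\[
D'(\ell+j)=D(k+j)<M(k+j)\le M'(\ell+j).
\]
Thus $T'=0$ on $E$. By the Markov property, $\PP(T=0)\ge\Delta^{k-\ell}\,\PP(E)>0$.
\end{proof}

\section{Variants of localisation for the SRW}
\label{sec:variants}

\subsection{High accuracy}

\begin{lemma}
\label{lem:list}
Suppose that $T\le t$ and $M(t')>2t$. If $K\ge2(t'+1)$, then $X_0\in\Lambda_K^*(G)$ for every snapshot $G$ at a finite time.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:extremal}, the chosen pair has a member $u\in X[0,t]$, and so $\dist_G(u,X_0)\le t$. Every vertex at least as close to $u$ as $X_0$ is lies within distance $2t$ of $X_0$ in $G$. Any vertex of $G$ outside $X[0,t']$ is separated from $X_0$ by at least $M(t')>2t$ bridges. So at most $t'+1$ vertices are at least as close to $u$ as $X_0$ is.
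\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:accuracy}]
By \eqref{eq:Ttail} and Proposition~\ref{prop:many}, the hypotheses of Lemma~\ref{lem:list} hold with $t'=(2t+1)^{13}$, except with probability $Ct^{-c}$. Take $t=\lceil(C/\eps)^{1/c}\rceil$.
\end{proof}

\subsection{Infinite trace}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Let $G$ be a snapshot at time $\infty$. The walk crosses each bridge $e$ of $G$ finitely often. So one side of $e$ contains $X_n$ for all large $n$, and the other side, which we call $F_e$, is finite. Fix a vertex $x$ of $G$ and put
\[
h(v)=\sum_e\big(\ind_{\{v\in F_e\}}-\ind_{\{x\in F_e\}}\big).
\]
Only bridges separating $v$ from $x$ contribute, so the sum is finite. A different choice of $x$ changes $h$ by an additive constant.

Fix $t$. The finitely many bridges with $X_t\in F_e$ and $X_0\notin F_e$ are all counted by $D_n(t)$ when $n$ is large. At least $M(t)$ bridges have $X_0\in F_e$ and $X_t\notin F_e$. Hence $h(X_t)-h(X_0)\le D(t)-M(t)$, which is negative for $t>T$. So $h$ attains its maximum, and does so only in $X[0,T]$. Let $\Gamma^*(G)$ be a uniformly random maximiser of $h$. This is $X_0$ whenever $T=0$.
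\end{proof}

\subsection{The number of guesses}

We begin with a general lower bound. As in the couplings of \cite{GKP}, we change the start of the walk without changing its trace. Here we first arrange that the trace has many vertices close to the source. Let $V(\ell)$ be the size of a ball of radius $\ell$ in $\gH$.

\begin{proposition}
\label{prop:lower}
Suppose that $d\in\{3,4\}$ and $p_k(x,y)\le Ck^{-d/2}$ for all $k\ge1$ and all $x,y$. There is $c>0$ such that for all small $\eps$, with $\ell=\lfloor c\log(1/\eps)\rfloor$,
\[
K_\gH(\eps)\ge c\min\big\{\ell^{d/2},\ \ell^2/\log V(\ell)\big\}.
\]
\end{proposition}

\begin{proof}
Let $c_3=1/(4g_0)$. Each time is the last visit to the current vertex with probability $1/g_0$, so $\EE|X[1,\ell]|\ge4c_3\ell$. For a fixed set $S$ we have
\[
\EE|X[1,\ell]\cap S|\le\sum_{k\ge1}\min\{1,C|S|k^{-d/2}\}\le C|S|^{2/d},
\]
which is at most $2c_3\ell$ if $|S|\le c_4\ell^{d/2}$, for a small constant $c_4$. For such $S$ it follows that $|X[1,\ell]\setminus S|\ge c_3\ell$ with probability at least $c_3$. Also, $p_\ell(X_\ell,o)=p_\ell(o,X_\ell)$ is less than $c_3/(2V(\ell))$ with probability at most $c_3/2$. Therefore
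\[
\PP\big(|X[1,\ell]\setminus S|\ge c_3\ell\text{ and }X_{2\ell}=o\big)\ge c_3^2/(4V(\ell)).
\]
Apply this in $k=\lceil\min\{c_4\ell^{d/2-1},\ell/\log V(\ell)\}\rceil$ consecutive rounds of $2\ell$ steps. In each round, let $S$ be the set of vertices visited at steps $1,\dots,\ell$ of the earlier rounds. Since $\log V(\ell)\le C\ell$, with probability at least $e^{-C\ell}$ the graph $G_{2k\ell}$ has at least $c_3k\ell$ vertices within its own distance $\ell$ of $o$. Each of these is joined to $o$ in $G_{2k\ell}$ by a path of exactly $\ell$ or exactly $\ell+1$ steps.

Suppose that $\Phi$ outputs at most $K<c_3k\ell/2$ vertices. For $l\in\{\ell,\ell+1\}$ and a finite graph $F\subseteq\gH$, let $U_l(F)$ be the set of vertices within distance $\ell$ of $o$ that are joined to $o$ in $F$ by a path of exactly $l$ steps. For one value of $l$, and all large $n$, we have $\PP_o(|U_l(G_{n-l})|>K)\ge e^{-C\ell}$. If $v\in U_l(F)$, then prefixing such a path shows that
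\[
\PP_v(G_n=F)\ge\Delta^{-l}\,\PP_o(G_{n-l}=F).
\]
Whenever $|U_l(F)|>K$, the set $\Phi(F)$ misses a vertex of $U_l(F)$. Summing over such $F$ gives
\[
\sum_{v:\,\dist(o,v)\le\ell}\PP_v(v\notin\Phi(G_n))\ge\Delta^{-l}e^{-C\ell}.
\]
The sum has at most $e^{C\ell}$ terms, so one of them is at least $e^{-C'\ell}$. This exceeds $\eps$ if the constant in the definition of $\ell$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:guesses}]
By \eqref{eq:heat}, Proposition~\ref{prop:lower} always applies with $d=3$. On lattices of dimension at least $4$ it applies with $d=4$. This gives (ii), and also the lower bound in (i), since $\log V(\ell)\le C\ell$.

Now let $\gH$ be nonamenable, so that $p_k(x,y)\le\rho^k$ for some $\rho<1$; see \cite[Chapter~6]{LP}. It suffices to find $\kappa>0$ with
\begin{equation}
\label{eq:exp}
\PP(D(t)\ge\kappa t)+\PP(M(t)<\kappa t)\le Ce^{-ct}.
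\end{equation}
Indeed, then $\PP(T\ge t)\le Ce^{-ct}$, and we can use Lemma~\ref{lem:list} with $t=O(\log(1/\eps))$ and $t'=\lceil(2t+1)/\kappa\rceil$.

If $D(t)\ge k\ge1$, then $k$ distinct edges of $G_t$ are traversed again after time $t$. So $X_s=X_{s'}$ for some $s\le t-k$ and $s'\ge t$. This has probability at most $C\rho^k$, which bounds the first term of \eqref{eq:exp} for any $\kappa>0$.

For the second term, Lemma~\ref{lem:first} gives $\kappa>0$ with $\mu(n)\ge8\kappa n$ for all $n$. Call an interval $[s,s']$ a \emph{near-loop} if $\dist(X_s,X_{s'})\le1$. Given $\cF_s$, this has probability at most $(\Delta+1)\rho^{s'-s}$. Choose an integer $R\ge1$ so large that
\[
\zeta:=\rho^{\kappa/4}\Big(1+(\Delta+1)\sum_{j>R}\rho^{j/2}\Big)<1,
\]
and let $b=\lceil R/\kappa\rceil$. The variables $N(jb,(j+1)b)$, for $0\le j<\lfloor t/b\rfloor$, are bounded, independent and identically distributed. So their sum is at least $4\kappa t$, except with probability $Ce^{-ct}$. After discarding the first $R$ and the last $R$ times of each block, at least $2\kappa t$ of these local cut times remain. If a remaining time $u$ is not a strong cut time of $[0,\infty)$, then $[u,u+1]$ lies in a near-loop that leaves the block of $u$, and so has length greater than $R$.

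If also $M(t)<\kappa t$, then finitely many such near-loops, all starting before $t$, cover a length of at least $\kappa t$. A minimal subfamily with the same union splits into two families with disjoint interiors, and one of these has total length at least $\kappa t/2$. By the Markov property, the expected number of such families is at most
\[
\rho^{\kappa t/4}\prod_{s<t}\Big(1+(\Delta+1)\sum_{j>R}\rho^{j/2}\Big)=\zeta^t .
\]
This proves \eqref{eq:exp}.
\end{proof}

\section{Concluding remarks}
\label{sec:conclude}

Corollary~\ref{cor:dichotomy} settles the qualitative problem on vertex-transitive graphs. We have not tried to optimise the exponent $1/13$, and we do not decide whether the original estimator $\Psi$ works on $\ZZ^3$ or $\ZZ^4$.

The quantitative problem on lattices is not settled. Theorems~\ref{thm:accuracy} and~\ref{thm:guesses} leave a gap between a power of $\log(1/\eps)$ and a power of $1/\eps$.

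\begin{question}
For $d\ge3$, is $K_{\ZZ^d}(\eps)$ bounded by a power of $\log(1/\eps)$?
\end{question}

The proof of Proposition~\ref{prop:few} applies to any regular graph satisfying \eqref{eq:heat}. The proof of Proposition~\ref{prop:many} does use transitivity, since it needs the expected number of cut times to be the same from every starting vertex.

\begin{question}
Does $\Psi^*$ succeed with probability bounded away from $0$ on every bounded degree graph with $\sup_{x,y}p_k(x,y)=O(k^{-1-\eta})$ for some $\eta>0$?
\end{question}

\appendix

\section{Late returns}
\label{app:late}

We use three published facts about vertex-transitive graphs. Recall that $V(r)$ is the size of a ball of radius $r$.
\begin{itemize}
\item Either $V(r)\asymp r^D$ for an integer $D$, or $V(r)/r^D\to\infty$ for every $D$. This follows from the theorems of Gromov and Trofimov; see \cite[Theorem~5.11]{Woe}.
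\item If $V(r)\ge cr^D$ for all $r$, then $p_k(x,y)\le Ck^{-D/2}$ for all $k\ge1$ and all $x,y$; see \cite[Corollary~14.5]{Woe}.
\item This last bound implies $p_k(x,y)\le Ck^{-D/2}\exp(-c\dist(x,y)^2/k)$; see \cite[Theorem~2.1]{HSC}.
\end{itemize}
Graphs of at most quadratic growth are recurrent, by the Nash-Williams criterion. So a transient $\gH$ falls into one of the following cases, each of which implies \eqref{eq:heat}:
\begin{enumerate}[label=(\alph*)]
\item $p_k(x,y)\le Ck^{-2}$;
\item $V(r)\le Cr^3$ for $r\ge1$, and $p_k(x,y)\le Ck^{-3/2}\exp(-c\dist(x,y)^2/k)$.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:late}]
Put $w(A)=\Cp(A^+)$ in case (a), and $w(A)=\Cp(A^+)^2$ in case (b). Capacity is increasing and subadditive, so $w$ is increasing and satisfies (i).

By the last exit decomposition,
\[
\PP_x\big(X[m,\infty)\cap A^+\ne\varnothing\big)=\sum_{y\in A^+}\sum_{k\ge m}p_k(x,y)\Es_{A^+}(y).
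\]
This is at most $\min\{1,Cw(A)/m\}$ in case (a), and at most $C(w(A)/m)^{1/2}$ in case (b). Both give (ii).

In case (a), part (iii) holds because $\Cp(A^+)\le(\Delta+1)|A|$. In case (b), apply the Dirichlet principle to the function $x\mapsto\max\{0,\min\{1,2-\dist(o,x)/r\}\}$. It shows that the ball of radius $r\ge1$ has capacity at most $V(2r)/r^2\le Cr$. Hence $w(X[0,n])\le C(R+1)^2$, where $R=\max_{k\le n}\dist(o,X_k)$. For $s>0$, the strong Markov property at the first time the walk is at distance at least $2s\sqrt n$ from $o$ gives
\[
\PP\big(R\ge2s\sqrt n\big)\le2\max_{k\le n}\PP\big(\dist(o,X_k)\ge s\sqrt n\big)\le Ce^{-cs^2}.
\]
The last step sums the Gaussian bound using $V(r)\le Cr^3$. So $\EE R^8\le Cn^4$, which gives (iii).
\end{proof}

\section{Moments of subadditive functions}
\label{app:moments}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
Let $Y_1,\dots,Y_b$ be the values of $Z$ on $b$ consecutive time intervals. Suppose that, from any starting vertex, each of them has mean at most $u$ and $p$th moment at most $v^p$. Put $R=\max\{bu,b^{1/p}v\}$. We first show that
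\begin{equation}
\label{eq:rosenthal}
\EE_x(Y_1+\dots+Y_b)^p\le(pR)^p .
\end{equation}
By H\"older's inequality, for $1\le k\le p$ the conditional expectation of $Y_i^k$, given the walk up to the start of its interval, is at most
\[
u^{\frac{p-k}{p-1}}(v^p)^{\frac{k-1}{p-1}}\le R^k/b .
\]
Expand the $p$th power, and group the terms by the partition of $\{1,\dots,p\}$ that records which factors coincide. A partition with $j$ classes accounts for at most $b^j$ terms. By the Markov property, each of these has expectation at most $R^p/b^j$. There are at most $p^p$ partitions, which proves \eqref{eq:rosenthal}.

Since $1/p<\theta$, we can fix an integer $b\ge3$ with $pb^{1/p}(2/b)^\theta\le1$. We prove the lemma with $C(p,\theta)=pb$, by induction on $m$. For $m\le b$ it follows from $Z(0,m)\le m$ and $a\ge1$. For $m>b$, divide $[0,m]$ into $b$ intervals, each of length at most $2m/b<m$. By the hypothesis of the lemma and the induction hypothesis, we may take $u=a(2m/b)^\theta$ and $v=pb\,a(2m/b)^\theta$. Then $pR\le pb\,am^\theta$, so subadditivity and \eqref{eq:rosenthal} complete the induction.
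\end{proof}

\end{document}
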